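\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of the incompressible limit with rate for 2D compressible
Navier--Stokes equations with large bulk viscosity and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Liu and Zhang proved that global solutions with vacuum of
the compressible Navier--Stokes equations on $\T$ converge at an explicit rate to
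the inhomogeneous incompressible flow as the bulk viscosity $\nu$ tends to infinity.
We give a short proof of their theorem, which also improves the bound on the squared
error from $\nu^{-1/2}$ to $\nu^{-1}$. The incompressible flow solves the
compressible system exactly, up to a potential force that does not depend on $\nu$.
The rate then follows from the energy estimate that proves uniqueness. We also
derive the required $\nu$-independent $t$-weighted estimates by a brief computation
that does not use Hardy--BMO duality.

\section{Introduction}\label{sec1}

We consider a viscous barotropic fluid on $\T=\mathbb{R}^2/\mathbb{Z}^2$. Its density
$\rho\geq0$ and velocity $u=(u_1,u_2)$ obey
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\divg(\rho u)=0,\\
(\rho u)_t+\divg(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\divg u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
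The pressure law and the viscosities are subject to
\begin{equation}\label{law}
P(\rho)=A\rho^\gamma,\quad A>0,\quad\gamma\geq1,\qquad \mu>0,\quad \nu:=2\mu+\lambda\geq1.
\end{equation}
The shear viscosity $\mu$ is fixed, and $\nu$ is the large parameter.

For general $\nu$, global weak solutions are constructed in \cite{Lions,Feireisl},
and more regular solutions of small energy in \cite{Hoff,HLX}. Danchin and Mucha
showed that a large value of $\nu$ can replace smallness of the data. They treated
positive densities in \cite{DM17,DM19a}. In \cite{DM23} they allowed any bounded
nonnegative density and justified the limit $\nu\to\infty$ by compactness.
Liao--Zodji \cite{LiaoZodji} studied the whole space, and Lei--Xiong \cite{LeiXiong}
removed the restriction on $\divg u_0$ in \eqref{data} below. Liu and Zhang \cite{LZ}
corrected the proof of the $t$-weighted estimate in \cite[Proposition 3.3]{DM23} and
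obtained a rate of convergence in the presence of vacuum. Their method has since been
applied to micropolar fluids in \cite{LLZ}, with rates no better than that of
\cite{LZ}. Our purpose is to give a simpler proof of the results of \cite{LZ}.

As in \cite{DM23,LZ}, the data satisfy, for some $K>0$,
\begin{equation}\label{data}
0\leq\rho_0\in L^\infty,\quad \int_{\T}\rho_0\md x=1,\quad u_0\in H^1,\quad
\|\divg u_0\|_{L^2}\leq K\nu^{-1/2}.
\end{equation}
We write $\overline g$ for the mean of $g$ and $\dot g=D_tg:=g_t+u\cdot\nabla g$ for
its material derivative. We also put $\nabla^\bot:=(-\partial_2,\partial_1)$,
$\curl z:=\nabla^\bot\cdot z$ and
\[
V:=\divg u,\qquad \omega:=\curl u,\qquad F:=\nu V-(P-\overline P).
\]
Throughout, $\nu_0\geq1$ is the threshold of Danchin and Mucha recalled in
Lemma \ref{lem:DM}. It does not depend on $T$. The first statement contains the
uniform estimates.

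\begin{pro}\label{pro}
Assume \eqref{data} and $\nu\geq\nu_0$, and let $(\rho,u)$ be a smooth solution of
\eqref{cns}--\eqref{law} on $\T\times[0,T]$. Then
\begin{equation}\label{weighted}
\sup_{0\leq t\leq T}t\|\sqrt\rho\,\dot u\|_{L^2}^2
+\int_0^Tt\left(\|\dot u\|_{H^1}^2+\nu\|\dot V\|_{L^2}^2\right)\md t\leq C.
\end{equation}
Moreover, for $2\leq q<\infty$,
\begin{align}
\int_0^T\left(\|\rho\dot u\|_{L^q}+\|\nabla F\|_{L^q}+\|\nabla\omega\|_{L^q}\right)^r\md t
&\leq C\qquad\text{if }\ 1\leq r<\tfrac{q}{q-1},\label{Lq}\\
\int_0^T\left(\|F\|_{L^\infty}+\|\omega\|_{L^\infty}+\nu\|V\|_{L^\infty}\right)^r\md t
&\leq C\qquad\text{if }\ 1\leq r<2.\label{Linf}
\end{align}
The constants depend on $T,q,r,\mu,A,\gamma,K$ and the norms of the data, but not
on $\nu$.
\end{pro}

Inserted into the construction of \cite{DM23}, these estimates give the solutions
that we study.

\begin{thm}[\cite{DM23,LZ}]\label{thm1}
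Assume \eqref{data} and $\nu\geq\nu_0$. Then \eqref{cns}--\eqref{law} has a global
solution such that, for $1\leq p<\infty$, $1\leq r<2$ and $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\leq\rho\in L^\infty(0,\infty;L^\infty)\cap C([0,\infty);L^p),\quad
\sqrt\rho\,u\in C([0,\infty);L^2),\\
u\in L^\infty(0,\infty;H^1),\quad
(\nabla\omega,\nabla F,\sqrt\rho\,\dot u)\in L^2(0,\infty;L^2),\\
\sqrt{t\rho}\,\dot u\in L^\infty(0,T;L^2),\quad \sqrt t\,\nabla\dot u\in L^2(0,T;L^2),\quad
(\omega,V)\in L^r(0,T;L^\infty).
\end{cases}
\end{equation}
If $\gamma=1$, it is the only solution in this class.
\end{thm}

\begin{re}
In \cite{LZ} the class \eqref{class} is written with $(\curl\dot u,\dot V)$ in place of
$\nabla\dot u$. The two classes coincide, because $|\divg\dot u-\dot V|\leq|\nabla u|^2$
and the first two lines of \eqref{class} give $\nabla u\in L^4(0,T;L^4)$.
\end{re}

The limit system is the inhomogeneous incompressible Navier--Stokes system
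\begin{equation}\label{ins}
\begin{cases}
\eta_t+\divg(\eta v)=0,\\
(\eta v)_t+\divg(\eta v\otimes v)+\nabla\Pi=\mu\Delta v,\\
\divg v=0.
\end{cases}
\end{equation}
Let $\cQ:=\nabla\Delta^{-1}\divg$ and $\cP:=\mathrm{Id}-\cQ$ be the Helmholtz projectors.
The main theorem is the following.

\begin{thm}\label{thm2}
Assume \eqref{data}, $\divg u_0=0$ and $\nabla\rho_0\in L^q$ for some $2<q<\infty$. For
every $\nu\geq\nu_0$ and $\gamma\geq1$, the solution $(\rho,u)$ of Theorem \ref{thm1} is
unique in the class \eqref{class}. Let $(\eta,v)$ be the solution of \eqref{ins} with
the same data. For each $T<\infty$ there is a constant $C(T)$, independent of
$\nu\geq\nu_0$, such that
\begin{equation}\label{rate1}
\sup_{0\leq t\leq T}\left(\|\sqrt\eta\,(\cP u-v)\|_{L^2}^2+\|\rho-\eta\|_{L^2}^2\right)
+\int_0^T\|\cP u-v\|_{H^1}^2\md t\leq C(T)\nu^{-1}
\end{equation}
and
\begin{equation}\label{rate2}
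\sup_{0\leq t\leq T}\|\nabla\cQ u\|_{L^2}^2+\nu\int_0^T\|\nabla\cQ u\|_{H^1}^2\md t
\leq C(T)\nu^{-1}.
\end{equation}
\end{thm}

\begin{re}
This contains \cite[Theorem 1.2]{LZ}, which has the same hypotheses, the same bound
\eqref{rate2}, and $C(T)\nu^{-1/2}$ on the right of \eqref{rate1}. The uniqueness
assertion is noted in \cite[Remark 1.2]{LZ}.
\end{re}

We now describe the proofs. In \cite{LZ} the velocity $v$ is compared with $\cP u$,
and a third density, transported by $\cP u$, is inserted between $\rho$ and $\eta$.
The equation for $\cP u-v$ contains $\rho(\cQ u)_t$. That term requires further
splittings and integrations by parts in time, and it is responsible for the rate
$\nu^{-1/2}$.

We compare $v$ with $u$ itself. Since $\divg v=0$, the pair $(\eta,v)$ solves the
\emph{compressible} system, for every $\nu$, with the additional force
\[
\nabla f,\qquad f:=P(\eta)-\Pi.
\]
A potential force does work only against $\divg(u-v)$, and this quantity is
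dissipated with the coefficient $\nu$. The force therefore contributes
$\nu^{-1}\|f\|_{L^2}^2$ to the energy estimate for the difference, which gives
\eqref{rate1}. The choice $f=0$ gives uniqueness. No auxiliary density, no estimate of
$(\cQ u)_t$ and no bound on $\nabla\eta$ is needed. The energy estimate is of the
relative energy type used for weak--strong uniqueness in \cite{Germain,FJN,CSV}. We
absorb the singularity of $\dot u$ at $t=0$ by the vanishing of $\rho-\eta$ there.
This device appears in J.~Li's uniqueness proof \cite{Li} and, in the form of singular
weights, in \cite{LZ}.

Proposition \ref{pro} is an estimate of Hoff's type \cite{Hoff}. Its one delicate term
is $\int\dot FJ$, with $J=\partial_iu_j\partial_ju_i$, and it has to be integrated by
parts in time. This idea is taken from \cite{LZ}. See \cite{LSZ} for its incompressible
counterpart, and \cite{LiaoZodji} for an earlier $\nu$-uniform estimate involving
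$\dot F$. We shorten the computation in two ways. First, we differentiate the momentum
equation in stress form (compare \cite[Appendix A]{Zodji}) and never split $D_t$ into
$\partial_t$ and $u\cdot\nabla$. All cubic and quartic error terms then have one pointwise
bound. Second, H\"older's inequality gives
$|\int FJ|\leq C(1+\|\sqrt\rho\,\dot u\|_{L^2})^{3/2}$. Any exponent below $2$ suffices,
so the div--curl lemma and the Hardy--BMO duality used in \cite{LZ,LLZ} can be dropped.
The bound on $\nabla\rho$ comes from the logarithmic Gronwall argument of \cite{HLX},
as it does in \cite{LZ}.

No result of \cite{LZ} is used. Besides standard tools, we quote the two works from
which \cite{LZ} also starts: \cite{DM23} for the $H^1$ and density bounds and the
theory at fixed $\nu$, and \cite{DM19b} for the solvability of \eqref{ins}.

Section \ref{sec2} lists the tools. Proposition \ref{pro} and Theorem \ref{thm1} are
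treated in Section \ref{sec3}, and Theorem \ref{thm2} is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\T)}$ and $\int g:=\int_{\T}g\md x$, and we
sum over repeated indices. The letters $c$ and $C$ denote positive constants that are
independent of $\nu$.

Let $1<p<\infty$ and $2<q<\infty$. We use without comment the boundedness of
$\nabla^2\Delta^{-1}$ on $L^p$, its consequence
$\|\nabla z\|_p\leq C(\|\divg z\|_p+\|\curl z\|_p)$, and, for $\overline g=0$, the
Ladyzhenskaya and Sobolev inequalities
\[
\|g\|_4^2\leq C\|g\|_2\|\nabla g\|_2,\qquad \|g\|_p\leq C\|\nabla g\|_2,\qquad
\|g\|_\infty\leq C\|\nabla g\|_q.
\]
The next two lemmas are also classical (see \cite{Feireisl} and \cite{BKM}).

\begin{lem}\label{lem:poin}
If $0\leq\varrho\leq M$ and $\int\varrho=1$, then
$\|z\|_{H^1}\leq C(M)\left(\|\sqrt\varrho\,z\|_2+\|\nabla z\|_2\right)$ for all $z\in H^1$.
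\end{lem}

\begin{proof}
Write $\overline z=\int\varrho z-\int\varrho(z-\overline z)$ and apply Poincar\'e's
inequality to $z-\overline z$.
\end{proof}

\begin{lem}\label{lem:log}
If $2<q<\infty$, $g\in W^{1,q}$ and $\overline g=0$, then
\[
\|\nabla^2\Delta^{-1}g\|_\infty\leq C(q)\left(1+\|g\|_\infty\right)\log\left(e+\|\nabla g\|_q\right).
\]
\end{lem}

\begin{proof}
We have $\nabla^2\Delta^{-1}g=-\int_0^\infty\nabla^2e^{s\Delta}g\md s$. The integrand is
bounded by $Cs^{-\frac12-\frac1q}\|\nabla g\|_q$ for $s\leq1$, and by
$Cs^{-1}e^{-s}\|g\|_\infty$ for all $s>0$. Split the integral at the point $s_0$ defined by
$s_0^{\frac12-\frac1q}=(e+\|\nabla g\|_q)^{-1}$.
\end{proof}

For the limit system we need the following part of
\cite[Theorem 2.1 and Section 3.2]{DM19b}.

\begin{lem}\label{lem:ins}
Assume \eqref{data} and $\divg u_0=0$. Then \eqref{ins} has a unique global solution
with data $(\rho_0,u_0)$ in the class of \cite{DM19b}. For every $T<\infty$ it satisfies
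$0\leq\eta\leq\|\rho_0\|_\infty$ and
\[
(\eta,\sqrt\eta\,v)\in C([0,T];L^2),\quad v\in L^\infty(0,T;H^1),\quad
(\sqrt\eta\,v_t,\sqrt t\,\nabla v_t,\nabla\Pi)\in L^2(0,T;L^2).
\]
\end{lem}

\section{Global $t$-weighted estimates}\label{sec3}

The starting point is the first-order estimate of Danchin and Mucha.

\begin{lem}[{\cite[Propositions 3.1 and 3.2]{DM23}}]\label{lem:DM}
Assume \eqref{data}. There are constants $\nu_0\geq1$ and $C$, depending only on
$\mu,A,\gamma,K$ and on bounds for $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$, such that for
$\nu\geq\nu_0$ every smooth solution of \eqref{cns}--\eqref{law} on $\T\times[0,T]$ satisfies
\begin{equation}\label{DM}
\sup_{0\leq t\leq T}\left(\|\rho\|_\infty+\|u\|_{H^1}^2+\nu\|V\|_2^2\right)
+\int_0^T\|\sqrt\rho\,\dot u\|_2^2\md t\leq C.
\end{equation}
\end{lem}

The functional in \cite{DM23} controls $\nu^{-1}(\|F\|_2^2+\|P-\overline P\|_2^2)$, and
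hence $\nu\|V\|_2^2$. The normalization $\int\rho_0u_0=0$ made there is removed by a
Galilean transformation.

From now on $\nu\geq\nu_0$, and constants may depend on $T$. In the next two lemmas
$(\rho,u)$ is a smooth solution. The momentum equation is the Helmholtz decomposition
\begin{equation}\label{mom}
\rho\dot u=\nabla F+\mu\nabla^\bot\omega,
\end{equation}
where $\overline F=\overline\omega=0$. Consequently
\begin{equation}\label{ell}
\|\nabla F\|_p+\|\nabla\omega\|_p\leq C\|\rho\dot u\|_p,\qquad 1<p<\infty.
\end{equation}

\begin{lem}\label{lem:weighted}
The estimate \eqref{weighted} holds.
\end{lem}

\begin{proof}
Put
\[
S:=|F|+|\omega|,\qquad J:=\partial_iu_j\,\partial_ju_i,\qquad
D:=\nu\|\dot V\|_2^2+\mu\|\curl\dot u\|_2^2.
\]

\smallskip\noindent\underline{\bf Step 1. The differential inequality}\smallskip

For smooth $g$ we have
\begin{equation}\label{rules}
\ddt\int\rho g=\int\rho\dot g,\qquad \ddt\int g=\int(\dot g+gV),\qquad
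D_t\partial_jg=\partial_j\dot g-\partial_ju\cdot\nabla g.
\end{equation}
By \eqref{mom}, every smooth vector field $\varphi(x,t)$ satisfies
\begin{equation}\label{weak}
\int\left(\rho\dot u\cdot\varphi+F\divg\varphi+\mu\omega\curl\varphi\right)=0.
\end{equation}
Differentiate \eqref{weak} in time by \eqref{rules}, and subtract \eqref{weak} written for
$\dot\varphi$. The commutators and the terms carrying the factor $V$ are bounded pointwise
by $CS|\nabla u||\nabla\varphi|$. Hence
\[
\int\left(\rho D_t\dot u\cdot\varphi+\dot F\divg\varphi+\mu\dot\omega\curl\varphi\right)
\leq C\int S|\nabla u||\nabla\varphi|.
\]
We take $\varphi=\dot u$, so that the first term is $\frac12\ddt\|\sqrt\rho\,\dot u\|_2^2$.
The last rule in \eqref{rules} gives
\begin{equation}\label{ident}
\divg\dot u=\dot V+J,\qquad \curl\dot u=\dot\omega+\omega V,\qquad
|\dot J|\leq C|\nabla u|\left(|\nabla\dot u|+|\nabla u|^2\right).
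\end{equation}
Since $\dot P=-\gamma PV$ and $\overline P{}'=(1-\gamma)\int PV$, we have
$\dot F=\nu\dot V+h$ with $h:=\gamma PV+(1-\gamma)\int PV$. By \eqref{DM},
$\|h\|_2\leq C$. Using \eqref{rules} once more,
\[
\int\dot F\divg\dot u=\int(\nu\dot V+h)\dot V+\int\dot FJ
=\nu\|\dot V\|_2^2+\int h\dot V+\ddt\int FJ-\int F(\dot J+JV).
\]
Also $\dot\omega\curl\dot u=|\curl\dot u|^2-\omega V\curl\dot u$. Altogether,
\begin{equation}\label{diff}
\ddt\left(\frac12\|\sqrt\rho\,\dot u\|_2^2+\int FJ\right)+D
\leq C\|\dot V\|_2+C\int S|\nabla u|\left(|\nabla\dot u|+|\nabla u|^2\right).
\end{equation}

\smallskip\noindent\underline{\bf Step 2. Bounds in terms of $\|\sqrt\rho\,\dot u\|_2$}\smallskip

Let $a:=(1+\|\sqrt\rho\,\dot u\|_2^2)^{1/2}$, so that $\int_0^Ta^2\md t\leq C$. By
\eqref{DM} and \eqref{ell}, the functions $\omega$ and
$\nu^{-1}F=V-\nu^{-1}(P-\overline P)$ are bounded in $L^2$, and
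$\|\nabla F\|_2+\|\nabla\omega\|_2\leq Ca$. The Sobolev and Ladyzhenskaya inequalities
therefore yield
\[
\|S\|_4\leq Ca,\qquad
\|\nabla u\|_4\leq C\left(\|\omega\|_4+\nu^{-1}\|F\|_4+1\right)\leq Ca^{1/2}.
\]
In particular $\|J\|_2\leq Ca$. By \eqref{ident} and Lemma \ref{lem:poin},
\begin{equation}\label{udot}
\|\dot u\|_{H^1}\leq C\left(a+\|\dot V\|_2+\|J\|_2+\|\curl\dot u\|_2\right)
\leq C\left(a+D^{1/2}\right).
\end{equation}
The right-hand side of \eqref{diff} is thus at most
\[
CD^{1/2}+C\|S\|_4\|\nabla u\|_4\left(\|\nabla\dot u\|_2+\|\nabla u\|_4^2\right)
\leq Ca^{3/2}\left(D^{1/2}+a\right)\leq\tfrac12D+Ca^3.
\]
Moreover, for a suitable constant $C_0$,
\[
\Big|\int FJ\Big|\leq \|F\|_4\|\nabla u\|_4\|\nabla u\|_2\leq Ca^{3/2}\leq\tfrac14a^2+C_0.
\]

\smallskip\noindent\underline{\bf Step 3. Proof of \eqref{weighted}}\smallskip

The function $Y:=\frac12a^2+\int FJ+C_0$ satisfies $\frac14a^2\leq Y\leq Ca^2$, and
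\eqref{diff} becomes $Y'+\frac12D\leq CaY$. Hence
\[
(tY)'+\tfrac12tD\leq Ca\,(tY)+Ca^2.
\]
Gronwall's inequality gives $\sup_{[0,T]}tY+\int_0^TtD\md t\leq C$. Together with
\eqref{udot}, this is \eqref{weighted}.
\end{proof}

\begin{lem}\label{lem:Lq}
The estimates \eqref{Lq} and \eqref{Linf} hold.
\end{lem}

\begin{proof}
For $0<\theta<2/q$, define $s<\infty$ by $\frac1q=\frac\theta2+\frac{1-\theta}s$. Then
\[
\|\rho\dot u\|_q\leq C\|\sqrt\rho\,\dot u\|_2^\theta\|\dot u\|_s^{1-\theta}
\leq Ct^{-\frac{1-\theta}2}\left(\|\sqrt\rho\,\dot u\|_2+\sqrt t\,\|\dot u\|_{H^1}\right).
\]
The bracket is bounded in $L^2(0,T)$ by \eqref{DM} and \eqref{weighted}. By H\"older's
inequality, $\|\rho\dot u\|_q$ is bounded in $L^r(0,T)$ whenever $\frac1r>1-\frac\theta2$.
Taking $\theta$ close to $2/q$ and using \eqref{ell}, we obtain \eqref{Lq}. Given $r<2$,
choose $q>2$ with $r<q/(q-1)$. Then \eqref{Linf} follows from \eqref{Lq}, Sobolev's
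inequality and $\nu V=F+P-\overline P$.
\end{proof}

\begin{re}
In \cite[(1.12)]{LZ} the bound \eqref{Lq} is stated for all $q$ and all $r<2$. The
interpolation used there needs $\theta<2/q$, which leads to our range, and nothing more
is needed for the theorems. Some restriction is unavoidable when $q>2$. Indeed, take
$\rho=1$ and $u=(U(x_2,t),0)$, where $U_t=\mu\partial_2^2U$ and $U(\cdot,0)$ is the
periodization of $k^{-1/2}g(kx_2)$ for a bump function $g$. These data are bounded in
$H^1$ as $k\to\infty$, while $\int_0^T\|\dot u\|_q^r\md t\geq ck^{r(3/2-1/q)-2}$.
\end{re}

\begin{proof}[Proofs of Proposition \ref{pro} and Theorem \ref{thm1}]
The proposition is Lemmas \ref{lem:weighted} and \ref{lem:Lq}. For the theorem we quote,
as \cite{LZ} does, the construction at fixed $\nu\geq\nu_0$ in \cite[Section 4]{DM23}. Let
$j_\delta$ be a standard mollifier and put
\begin{equation}\label{moll}
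\rho_0^\delta:=(1-\delta)\,j_\delta*\rho_0+\delta,\qquad u_0^\delta:=j_\delta*u_0.
\end{equation}
These data satisfy \eqref{data} with the same bounds. They generate global smooth
solutions $(\rho^\delta,u^\delta)$, and a subsequence converges in $L^2(\T\times(0,T))$,
for every $T$, to a solution satisfying \eqref{class}. The weighted bounds that this
construction needs are supplied by Proposition \ref{pro}, so
\cite[Proposition 3.3]{DM23} is not used. Uniqueness for $\gamma=1$ is
\cite[Theorem 2.2]{DM23}.
\end{proof}

\section{Convergence rate of the incompressible limit}\label{sec4}

In this section $\nabla\rho_0\in L^q$ with $2<q<\infty$, and $(\rho,u)$ is the solution
just constructed. We first collect the bounds that it satisfies.

\begin{lem}\label{lem:grad}
There is a constant $C$, independent of $\nu\geq\nu_0$, such that
\begin{equation}\label{reg}
\sup_{0\leq t\leq T}\left(\|\rho\|_{W^{1,q}}+\nu\|V\|_2^2\right)
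+\int_0^T\left(\|\nabla u\|_\infty+t\|\dot u\|_{H^1}^2+\nu^2\|\nabla V\|_2^2\right)\md t\leq C.
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat the smooth solutions $(\rho^\delta,u^\delta)$. Indeed,
$\|\nabla\rho_0^\delta\|_q\leq\|\nabla\rho_0\|_q$ by \eqref{moll}. Also $u^\delta\to u$
strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$, so $\dot u^\delta\to\dot u$ in
distributions. The bounds therefore pass to the limit by weak lower semicontinuity. We drop
the index $\delta$.

Let $y:=e+\|\nabla\rho\|_q$. Differentiating the continuity equation in $x$ and testing
with $|\nabla\rho|^{q-2}\nabla\rho$ gives
\[
y'\leq C\|\nabla u\|_\infty\,y+C\|\nabla V\|_q.
\]
Since $\nu\nabla V=\nabla F+P'(\rho)\nabla\rho$ and $P'(\rho)$ is bounded, \eqref{ell} shows that
\begin{equation}\label{gradV}
\nu\|\nabla V\|_p\leq C\left(\|\rho\dot u\|_p+\|\nabla\rho\|_p\right),\qquad p=2,\ q.
\end{equation}
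Next, write
\[
\nabla u=\nabla\nabla^\bot\Delta^{-1}\omega+\nu^{-1}\nabla^2\Delta^{-1}F
+\nu^{-1}\nabla^2\Delta^{-1}(P-\overline P).
\]
We apply Sobolev's inequality and \eqref{ell} to the first two terms, and
Lemma \ref{lem:log} to the third:
\begin{equation}\label{lip}
\|\nabla u\|_\infty\leq C\|\rho\dot u\|_q+C\log y.
\end{equation}
Thus $(\log y)'\leq C\|\rho\dot u\|_q+C\log y$, and \eqref{Lq} with $r=1$ gives $y\leq C$.
The remaining bounds follow from \eqref{lip}, \eqref{gradV}, \eqref{weighted} and \eqref{DM}.
\end{proof}

The next lemma measures the response of \eqref{cns} to a potential force.

\begin{lem}\label{lem:stab}
Let $f\in L^2(0,T;L^2)$, and let $(\eta,v)$ solve on $\T\times(0,T)$
\begin{equation}\label{forced}
\begin{cases}
\eta_t+\divg(\eta v)=0,\\
\eta(v_t+v\cdot\nabla v)+\nabla P(\eta)=\mu\nabla^\bot\curl v+\nu\nabla\divg v+\nabla f.
\end{cases}
\end{equation}
Assume that $0\leq\eta\leq M$, that $(\eta,\sqrt\eta\,v)\in C([0,T];L^2)$ with initial value
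$(\rho_0,\sqrt{\rho_0}\,u_0)$, and that
\begin{equation}\label{vreg}
v\in L^\infty(0,T;H^1),\qquad v_t\in L^2(\tau,T;L^2)\quad\text{for all }\tau>0.
\end{equation}
Then $\sigma:=\rho-\eta$ and $w:=u-v$ satisfy
\begin{equation}\label{stab}
\sup_{0\leq t\leq T}\left(\|\sqrt\eta\,w\|_2^2+\|\sigma\|_2^2\right)+\int_0^T\|w\|_{H^1}^2\md t
\leq\frac C\nu\int_0^T\|f\|_2^2\md t,
\end{equation}
where $C$ depends only on $T,q,\mu,A,\gamma,M$ and the constant in \eqref{reg}.
\end{lem}

\begin{proof}
Note first that the velocity of any solution in the class \eqref{class} has the regularity
\eqref{vreg}. This follows from $u_t=\dot u-u\cdot\nabla u$, Lemma \ref{lem:poin} and
$\nabla u\in L^2(0,T;L^4)$. In particular $w$ has this regularity.

\smallskip\noindent\underline{\bf Step I. The difference of densities}\smallskip

Since $\rho u-\eta v=\sigma v+\rho w$, we have
\[
\sigma_t+\divg(\sigma v)=-w\cdot\nabla\rho-\rho\divg w,\qquad\sigma|_{t=0}=0.
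\]
The $L^2$ norm of the right-hand side is at most $C\|w\|_{H^1}$, by \eqref{reg} and the
embedding $H^1\subset L^{2q/(q-2)}$. As $\sigma$ is bounded and $v\in L^\infty(0,T;H^1)$,
the equation may be renormalized \cite{DL}, that is, multiplied by $2\sigma$. With
$\divg v=V-\divg w$ we find
\[
\ddt\|\sigma\|_2^2\leq-\int\sigma^2\divg v+C\|\sigma\|_2\|w\|_{H^1}
\leq\|V\|_\infty\|\sigma\|_2^2+C\|\sigma\|_2\|w\|_{H^1}.
\]
Gronwall's inequality and \eqref{reg} give $\|\sigma(t)\|_2\leq C\int_0^t\|w\|_{H^1}\md s$, and so
\begin{equation}\label{sigma}
\|\sigma(t)\|_2^2\leq Ct\int_0^t\|w\|_{H^1}^2\md s.
\end{equation}

\smallskip\noindent\underline{\bf Step II. The difference of velocities}\smallskip

Subtracting the momentum equations gives
\[
\eta(w_t+v\cdot\nabla w)-\mu\nabla^\bot\curl w-\nu\nabla\divg w
=-\nabla\big(P(\rho)-P(\eta)+f\big)-\sigma\dot u-\eta\,w\cdot\nabla u.
\]
On each interval $(\tau,T)$, the regularity \eqref{vreg} allows us to test this equation
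with $w$ and, after mollifying $w$, the equation for $\eta$ with $|w|^2/2$. Since
$|P(\rho)-P(\eta)|\leq C|\sigma|$ and $\nu\geq1$, we obtain
\begin{align*}
&\frac12\ddt\|\sqrt\eta\,w\|_2^2+\mu\|\curl w\|_2^2+\nu\|\divg w\|_2^2\\
&\quad=\int\big(P(\rho)-P(\eta)+f\big)\divg w-\int\sigma\dot u\cdot w-\int\eta\,(w\cdot\nabla u)\cdot w\\
&\quad\leq\frac\nu2\|\divg w\|_2^2+\frac1\nu\|f\|_2^2+C\|\sigma\|_2^2
+\|\sigma\|_2\|\dot u\|_4\|w\|_4+\|\nabla u\|_\infty\|\sqrt\eta\,w\|_2^2.
\end{align*}
Because $\int\eta=1$, Lemma \ref{lem:poin} gives
$\mu\|\curl w\|_2^2+\frac\nu2\|\divg w\|_2^2\geq c\|w\|_{H^1}^2-C\|\sqrt\eta\,w\|_2^2$.
By the embedding $H^1\subset L^4$ and Young's inequality,
\[
\ddt\|\sqrt\eta\,w\|_2^2+c\|w\|_{H^1}^2
\leq C\left(1+\|\nabla u\|_\infty\right)\|\sqrt\eta\,w\|_2^2
+C\left(1+\|\dot u\|_{H^1}^2\right)\|\sigma\|_2^2+\frac2\nu\|f\|_2^2.
\]

\smallskip\noindent\underline{\bf Step III. Proof of \eqref{stab}}\smallskip

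Let $X(t):=\|\sqrt\eta\,w(t)\|_2^2+c\int_0^t\|w\|_{H^1}^2\md s$. By \eqref{sigma} we have
$\|\sigma\|_2^2\leq CtX$, and hence
\[
X'\leq C\left(1+\|\nabla u\|_\infty+t\|\dot u\|_{H^1}^2\right)X+\frac2\nu\|f\|_2^2.
\]
The coefficient of $X$ is bounded in $L^1(0,T)$ by \eqref{reg}. Furthermore $X(t)\to0$ as
$t\to0$, because $|\sqrt\rho-\sqrt\eta|^2\leq|\sigma|$ implies
\[
\|\sqrt\eta\,w\|_2\leq\|\sqrt\rho\,u-\sqrt\eta\,v\|_2+\|\sigma\|_2^{1/2}\|u\|_4\to0.
\]
Gronwall's inequality now gives $X\leq C\nu^{-1}\int_0^T\|f\|_2^2\md t$, and \eqref{stab} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Any other solution of \eqref{cns} in the class \eqref{class} satisfies the hypotheses of
Lemma \ref{lem:stab} with $f=0$, and so it equals $(\rho,u)$.

We have $\|\nabla\cQ u\|_2=\|V\|_2$ and $\|\nabla\cQ u\|_{H^1}\leq C\|\nabla V\|_2$. Thus
\eqref{rate2} is contained in \eqref{reg}.

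Finally, let $(\eta,v,\Pi)$ be the solution of \eqref{ins} from Lemma \ref{lem:ins}, with
$\overline\Pi=0$. It satisfies \eqref{vreg} by Lemma \ref{lem:poin}. Since $\divg v=0$ and
$\Delta v=\nabla^\bot\curl v$, it solves \eqref{forced} with $f=P(\eta)-\Pi$. This function
belongs to $L^2(0,T;L^2)$ and does not depend on $\nu$. Lemma \ref{lem:stab} yields
\[
\sup_{0\leq t\leq T}\left(\|\sqrt\eta\,(u-v)\|_2^2+\|\rho-\eta\|_2^2\right)
+\int_0^T\|u-v\|_{H^1}^2\md t\leq C\nu^{-1}.
\]
Now $\cP u-v=(u-v)-\cQ u$, and $\|\cQ u\|_{H^1}^2\leq C\|V\|_2^2\leq C\nu^{-1}$ by
\eqref{reg}. This proves \eqref{rate1}.
\end{proof}

\end{document}
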